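\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\tp{\operatorname{tp}}
\def\Aut{\operatorname{Aut}}
\def\cyc{\operatorname{cyc}}
\def\M{\mathbb M}
\def\R{\mathbb R}
\newcommand{\seq}{\subseteq}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TOG}{T_{\mathsf{OG}}}
\renewcommand\emptyset{\varnothing}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\Notind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\mathchardef
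\nn=12854\hss$\nn$\kern1.4\wd0\hss}\hbox to
0pt{\hss$\mid$\hss}\lower.9\ht0 \hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\nind{\mathop{\mathpalette\Notind{}}}
\newcommand{\trt}[1]{\ind^{\!\!\textnormal{#1}}}
\newcommand{\ntrt}[1]{\nind^{\!\!\textnormal{#1}}}

\title{Short proofs on dividing and algebraic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant and Kruckman used three examples to show that a nondividing type can begin to divide when its domain, or its base, is replaced by the algebraic closure. They also proved that forking equals dividing for complete types over algebraically closed sets in free amalgamation theories with disintegrated algebraic closure. We give shorter proofs of both results. A single configuration of five points in an $\NSOP_1$ theory replaces their second and third examples, and the first reduces to the $3$-transitivity of the projective line. The theorem on free amalgamation is proved directly from the axioms. The argument extends to modular theories, which answers part of a question of theirs.
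\end{abstract}

\maketitle

\section{Introduction}

It was long believed, following \cite[Remark 5.4]{Adgeo}, that dividing independence satisfies \textbf{algebraic extension} in every theory, meaning that $A\trt{d}_C B$ implies $A\trt{d}_C\acl(BC)$. Conant and Kruckman \cite{CK} disproved this, along with two of its consequences: that $\trt{d}$ implies M-independence, and that $\trt{d}_C$ implies $\trt{d}_{\acl(C)}$. Their paper has two principal results, the counterexamples and a theorem on free amalgamation theories. This note simplifies the proofs of both.

We obtain the counterexamples in the following form.

\begin{theorem}\label{thm:ex}$~$
\begin{enumerate}[$(1)$]
\item In some NIP theory there are $a,b$ with $a\trt{d}_\emptyset b$, but $a\ntrt{d}_\emptyset\acl(b)$ and $a\ntrt{d}_{\acl(\emptyset)}b$.
\item There is an $\NSOP_1$ theory, in which every set is an extension base for nonforking, such that over each small model $M$ there are $a,b$ with $a\trt{d}_M b$, but $a\ntrt{d}_M\acl(Mb)$, $a\ntrt{f}_M b$, and $a\ntrt{M}_M b$.
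\item For the same theory and the same $M,a,b$, there is an element $c$ with $a\trt{d}_{Mc}b$ and $a\ntrt{d}_{\acl(Mc)}b$.
\end{enumerate}
Statements $(2)$ and $(3)$ also hold with $M=\emptyset$.
\end{theorem}

These items correspond to the three examples of \cite{CK}, and two of them say more. In \cite{CK}, the failure of $\trt{d}_C\Rightarrow\trt{d}_{\acl(C)}$ is shown only for a theory $\TOG$ built for that purpose, which is $\NSOP_4$ and has $\SOP_3$. Here it occurs under NIP and under $\NSOP_1$, and no third theory is needed.

The second result is \cite[Theorem 4.5]{CK}.

\begin{theorem}\label{thm:FAT}
In a free amalgamation theory whose algebraic closure is disintegrated, $A\trt{f}_C B$ is equivalent to $A\trt{d}_C\acl(BC)$ for all small $A,B,C$.
\end{theorem}

As in \cite{CK}, we show that the free extension of a nondividing type does not divide. The new observation is that when $p(x,b)$ is transported along an indiscernible sequence $(b_n)_{n<\omega}$, the algebraic closure of \emph{any} common realization of the types $p(x,b_n)$ meets the sequence only in constant coordinates. Hence the base can be left as it is, and the results used in \cite{CK} to enlarge it and make it algebraically closed become unnecessary.

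Section \ref{sec:prelim} fixes notation and lists the textbook facts about dividing that we use. Theorem \ref{thm:ex} is proved in Section \ref{sec:examples}. In Section \ref{sec:FAT}, which can be read independently of Section \ref{sec:examples}, we prove Theorem \ref{thm:FAT} and then extend it to modular theories. Section \ref{sec:lit} records what is taken from earlier work and which steps have been removed.

\section{Dividing and Algebraic Closure}\label{sec:prelim}

We work in a monster model $\M$ of a complete theory. Sets and tuples are small but possibly infinite, and juxtaposition denotes union. A set or tuple is \emph{closed} if it is algebraically closed.

A formula $\varphi(x,b)$ \emph{divides} over $C$ if there are $b_n\equiv_C b$, for $n<\omega$, such that $\{\varphi(x,b_n):n<\omega\}$ is $k$-inconsistent for some $k$. This depends only on the set defined by the formula, and it persists when $C$ is made smaller. A type \emph{divides} over $C$ if it implies such a formula, and \emph{forks} over $C$ if it implies a finite disjunction of them.

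\begin{definition}$~$
\begin{enumerate}[$(1)$]
\item $A\trt{d}_C B$ (respectively, $A\trt{f}_C B$) means that $\tp(A/BC)$ does not divide (respectively, fork) over $C$.
\item $A\trt{M}_C B$ means that $\acl(AD)\cap\acl(BD)=\acl(D)$ whenever $C\seq D\seq\acl(BC)$.
\item $C$ is an \emph{extension base for nonforking} if $A\trt{f}_C C$ for all $A$.
\end{enumerate}
\end{definition}

\begin{fact}[see {\cite[Section 7.1]{TZ}}]\label{fact:basic}$~$
\begin{enumerate}[$(a)$]
\item Let $p(x,y)$ be a type over $C$. Then $p(x,b)$ does not divide over $C$ if and only if $\bigcup_n p(x,b_n)$ is consistent for every $C$-indiscernible $(b_n)_{n<\omega}$ with $b_0=b$.
\item A complete type over $B$ does not fork over $C$ if and only if, for each $D\supseteq B$, it extends to a complete type over $D$ that does not divide over $C$.
\item Indiscernibility over $C$ implies indiscernibility over $\acl(C)$.
\end{enumerate}
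\end{fact}

\begin{remark}\label{rem:easy}
The complete extensions of $\tp(A/BC)$ to $\acl(BC)$ are all conjugate under $\Aut(\M/BC)$. So by Fact \ref{fact:basic}$(b)$, $A\trt{f}_C B$ always implies $A\trt{d}_C\acl(BC)$.
\end{remark}

\section{The Counterexamples}\label{sec:examples}

\subsection{The unoriented circle}

Take the structure with two sorts, the circle $\R\cup\{\infty\}$ and its set of directions $\{+,-\}$. Its only relation $\cyc(\varepsilon;x,y,z)$ says that $x,y,z$ are distinct and occur in this cyclic order in direction $\varepsilon$, where $+$ is the increasing direction. This structure is interpretable with parameters in $(\R,<)$, so it is NIP. Every real M\"obius transformation gives an automorphism, which swaps $+$ and $-$ if it reverses orientation. In particular, $\acl(\emptyset)=\{+,-\}$.

\begin{proof}[Proof of Theorem \ref{thm:ex}$(1)$]
Let $a=\frac12$ and let $b$ be the ordered pair $(0,1)$. M\"obius transformations act transitively on triples of distinct points, so $\tp(a/b)$ is isolated by $x\neq0\wedge x\neq1$. This formula defines a cofinite set, so it does not divide. On the other hand, $\cyc(+;0,x,1)$ divides over $\acl(\emptyset)$, because the integer translations fix $+$ and $-$ and move this arc to pairwise disjoint arcs. Thus $a\ntrt{d}_{\acl(\emptyset)}b$ and $a\ntrt{d}_\emptyset\acl(b)$.
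\end{proof}

\subsection{Five points and a generic binary function}\label{sec:GBF}

Let $f$ be a binary function symbol. We quote the following from Kruckman and Ramsey.

\begin{fact}[{\cite[Section 3]{KrRa}}]\label{fact:Tf}
The empty theory in the language $\{f\}$ has a model completion $T^\emptyset_f$. It is complete, eliminates quantifiers, and is $\NSOP_1$. The algebraic closure of a set is the substructure it generates.
\end{fact}

By saturation, a small $\{f\}$-structure extending a substructure $S$ of the monster model embeds in the monster model over $S$.

Let $T$ be the expansion of $T^\emptyset_f$ by the imaginary sort of two-element sets, which we call \emph{pairs}. Being interpretable in $T^\emptyset_f$, it is $\NSOP_1$. Below, $\M\models T$, and \emph{substructure} means substructure of the home sort $H$ of $\M$.

\begin{claim}\label{claim:exist}
Every set $C$ is an extension base for nonforking.
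\end{claim}
\begin{proof}
Let $S$ be the substructure generated by $C\cap H$ and the members of the pairs in $C$. Then $C\seq\dcl(S)$ and $S\seq\acl(C)$. Given a small substructure $A\supseteq S$, take an abstract copy $A'$ of $A$ over $S$ with $A'\cap H=S$. On $A'\cup H$, put $f(x,y)=x$ wherever $f$ is not yet defined. By Fact \ref{fact:Tf}, this describes an $S$-invariant global extension of $\tp(A/S)$. Every tuple is definable over some such $A$, so every complete type over $C$ has an $S$-invariant global extension. That extension does not divide over $C$, since the terms of a $C$-indiscernible sequence have the same type over $S$ by Fact \ref{fact:basic}$(c)$. Now apply Fact \ref{fact:basic}$(b)$.
\end{proof}

Let $M$ be a small model or the empty set, and put $K=M\cap H$. Extend $K$ by four new points to a substructure $B=K\cup\{d_0,d_1,e_0,e_1\}$, in which $f(d_i,d_i)=e_i$ and all other new values are given by $f(x,y)=x$. Exchanging the subscripts $0$ and $1$ is an automorphism of $B$ over $K$, and $B\setminus\{d_1\}$ is a substructure. Therefore
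\begin{equation}\label{eq:B}
d_0d_1\equiv_M d_1d_0\qquad\text{and}\qquad d_1\notin\acl(Md_0e_0e_1).
\end{equation}

Given a small substructure $S$ and a partial function $g$ from $S$ to $S$, say that $a\in H\setminus S$ \emph{represents $g$ over $S$} if $f(a,s)=g(s)$ for $s$ in the domain of $g$, and $f$ takes the value $a$ on all other arguments from $S\cup\{a\}$ that involve $a$. Such an $a$ always exists, and its type over $S$ is determined by $g$.

Our fifth point is an element $a$ representing the one-point function $d_0\mapsto d_1$ over $B$. Let $b$ be the pair $\{d_0,d_1\}$ and $c$ the pair $\{e_0,e_1\}$.

\begin{claim}\label{claim:nondiv}
$a\trt{d}_M b$ and $a\trt{d}_{Mc}b$.
\end{claim}
\begin{proof}
Since $c\in\dcl(b)$, the second assertion follows from the first. Let $\varphi(x,b)\in\tp(a/Mb)$ and let $b_n\equiv_M b$ for $n<\omega$. It is enough to satisfy $\varphi(x,b_n)$ for infinitely many $n$ at once, so we may assume that the $b_n$ are distinct.

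A graph with infinitely many edges contains an infinite star or an infinite matching. So, after passing to a subsequence, we can write $b_n=\{u_n,v_n\}$ with $u_n\notin b_m$ for $m\neq n$. By \eqref{eq:B}, $u_nv_n\equiv_M d_0d_1$. Let $B_n$ be the copy of $B$ generated by $Ku_nv_n$. The only $x\in B_n\setminus K$ with $f(x,x)\neq x$ are $u_n$ and $v_n$, so $u_m\notin B_n$ for $m\neq n$.

Choose $a'$ representing the function $\{(u_n,v_n):n<\omega\}$ over the substructure generated by all the $B_n$. Over each $B_n$, it represents the one-point function $u_n\mapsto v_n$. Hence $a'b_n\equiv_M ab$, and $\varphi(a',b_n)$ holds for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}$(2)$ and $(3)$]
By Claims \ref{claim:exist} and \ref{claim:nondiv}, only the dependence assertions remain. All of them come from the equation $f(a,d_0)=d_1$.

First, $d_0\in\acl(Mb)$, and $d_1$ lies in $\acl(aMd_0)\cap\acl(bMd_0)$ but not in $\acl(Md_0)$. So $a\ntrt{M}_M b$.

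Next, by \eqref{eq:B}, $d_1$ has infinitely many conjugates $v$ over $\acl(Mc)d_0$, and the formulas $f(x,d_0)=v$ are pairwise inconsistent. So $f(x,d_0)=d_1$ divides over $\acl(Mc)$, and hence over $M$. This gives $a\ntrt{d}_M\acl(Mb)$, and then $a\ntrt{f}_M b$ by Remark \ref{rem:easy}.

Finally, $d_i$ is the unique member $u$ of $b$ with $f(u,u)=e_i$. So $f(x,d_0)=d_1$ is equivalent to a formula over $be_0e_1$, and $a\ntrt{d}_{\acl(Mc)}b$.
\end{proof}

\begin{remark}\label{rem:match}
The following adjustments put these results in the form stated in the introduction of \cite{CK}.
\begin{enumerate}[$(1)$]
\item One may add all imaginary sorts. The only change is in Claim \ref{claim:exist}, where we take $S=\acl^{\eq}(C)\cap H$. Then $C\seq\dcl^{\eq}(S)$, because $T^\emptyset_f$ weakly eliminates imaginaries \cite[Section 3]{KrRa}.
\item Take $M=\emptyset$ and name $c$ by a constant. The resulting theory is $\NSOP_1$, hence $\NSOP_4$, all sets are extension bases, and $a\trt{d}_\emptyset b$ while $a\ntrt{d}_{\acl(\emptyset)}b$.
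\item If $\SOP_3$ is wanted as well, add an unrelated sort carrying the generic triangle-free graph, which has $\SOP_3$ and is $\NSOP_4$ \cite{Sh500}. A type in a disjoint union is just a type in each component. So the union is $\NSOP_4$, and dividing in the old sorts is unchanged. In Claim \ref{claim:exist}, amalgamate the graph sort without adding edges.
\end{enumerate}
\end{remark}

\section{Free Amalgamation Theories}\label{sec:FAT}

The next definition is due to Conant \cite{CoFA}.

\begin{definition}
A complete theory is a \textbf{free amalgamation theory} if it carries an $\Aut(\M)$-invariant ternary relation $\ind$ on small sets with the following properties.
\begin{enumerate}[$(i)$]
\item \textit{(monotonicity)} $A\ind_C B$ persists when $A$ and $B$ are replaced by subsets.
\item \textit{(full existence)} If $C$ is closed, then for all $a$ and $B$ some $a'\equiv_C a$ satisfies $a'\ind_C B$.
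\item \textit{(stationarity)} Let $a\equiv_C a'$ and $b$ be closed tuples containing the closed set $C$. If $a\ind_C b$ and $a'\ind_C b$, then $ab\equiv_C a'b$.
\item \textit{(freedom)} $A\ind_C B$ implies $A\ind_D B$ whenever $C\cap AB\seq D\seq C$.
\item \textit{(closure)} If $A\ind_C B$, with $A,B,C$ closed and $C\seq A\cap B$, then $AB$ is closed.
\item \textit{(symmetry)} $A\ind_C B$ implies $B\ind_C A$.
\item \textit{(full transitivity)} For $D\seq C\seq B$, $A\ind_D B$ is equivalent to the conjunction of $A\ind_D C$ and $A\ind_C B$.
\end{enumerate}
\end{definition}

\subsection{The disintegrated case}

Algebraic closure is \emph{disintegrated} if every union of closed sets is closed. The following proof uses only invariance and axioms $(i)$--$(iv)$.

\begin{proof}[Proof of Theorem \ref{thm:FAT}]
One implication is Remark \ref{rem:easy}. For the other, let $b$ enumerate $\acl(BC)$, and assume that $p(x,b)=\tp(A/b)$ does not divide over $C$. Let $d$ be any closed tuple extending $b$. Consider the realizations $a$ of $p(x,b)$ such that $\acl(ab)\ind_b d$. By full existence and stationarity, applied to enumerations of $\acl(ab)$, such realizations exist and all have the same type $q(x,d)$ over $d$. By Fact \ref{fact:basic}$(b)$, it suffices to show that $q(x,d)$ does not divide over $C$.

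Let $(d_n)_{n<\omega}$ be $C$-indiscernible with $d_0=d$, let $b_n$ be the part of $d_n$ corresponding to $b$, and put $U=\acl(b_{<\omega})$. Choose $a\models\bigcup_n p(x,b_n)$. By full existence, we may replace $a$ by a conjugate over $U$ so that $\acl(aU)\ind_U d_{<\omega}$. We claim that
\begin{equation}\label{eq:overlap}
b_m\cap\big(\acl(a)\cup d_n\big)\seq b_n\qquad\text{for all }m,n.
\end{equation}
Indeed, let $m\neq n$, let $e_m$ belong to the left side, and let $e_k$ be the corresponding entry of $b_k$ for each $k$. If $e_m\in\acl(a)$, then each $e_k$ is one of the finitely many conjugates of $e_m$ over $a$. If $e_m\in d_n$, then by indiscernibility either $e_1$ and $e_2$ equal the same entry of $d_0$ (when $n<m$), or $e_0$ and $e_1$ equal the same entry of $d_2$ (when $m<n$). In every case the indiscernible sequence $(e_k)_{k<\omega}$ repeats a value. So it is constant, and $e_m=e_n\in b_n$.

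By disintegration, $U=\bigcup_m b_m$ and $\acl(ab_n)=\acl(a)\cup b_n$. So \eqref{eq:overlap} gives
\begin{equation}\label{eq:trace}
U\cap\big(\acl(ab_n)\cup d_n\big)=b_n.
\end{equation}
Now $\acl(ab_n)\ind_U d_n$ by monotonicity, and so $\acl(ab_n)\ind_{b_n}d_n$ by freedom. Since $a\models p(x,b_n)$, invariance and the definition of $q$ give $a\models q(x,d_n)$. This holds for all $n$, so $q(x,d)$ does not divide over $C$.
\end{proof}

\subsection{The modular case}

The closed sets form a lattice, with meet $X\cap Y$ and join $X\vee Y=\acl(XY)$. A theory is \emph{modular} if this lattice is modular. Question 4.7 of \cite{CK} asks whether disintegration can be omitted from Theorem \ref{thm:FAT}, or at least weakened to modularity. We used it only to pass from \eqref{eq:overlap} to \eqref{eq:trace}, and for this step distributivity is enough.

\begin{lemma}\label{lem:dist}
In a modular free amalgamation theory, the lattice of closed sets is distributive.
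\end{lemma}
\begin{proof}
We first check that if $w'\ind_X w$, where $w$ and $w'$ are closed tuples containing the closed set $X$, then $w\cap w'=X$. Suppose that the $t$-th entry of $w'$ is some $e\in w\setminus X$. Choose $\sigma\in\Aut(\M/X)$ moving $e$, and $w''\equiv_X w'$ with $w''\ind_X w\sigma(w)$. Then $w''\ind_X w$ and $\sigma^{-1}(w'')\ind_X w$. By stationarity, both $w''$ and $\sigma^{-1}(w'')$ have $t$-th entry $e$. So $\sigma(e)=e$, a contradiction.

By Birkhoff's criterion \cite[Chapter II]{Birk}, a modular lattice that is not distributive has five distinct elements $O,X,Y,Z,W$ such that any two of $X,Y,Z$ have meet $O$ and join $W$. Suppose there are such closed sets. Take an automorphism over $X$ sending $W,Y,Z$ to $W',Y',Z'$ with $W'\ind_X W$. Then $W\cap W'=X$, and so $YY'\cap ZZ'=O$. Monotonicity and freedom give $Y'\ind_O Y$ and $Z'\ind_O Z$, so $YY'$ and $ZZ'$ are closed. The join $YY'\vee Z'$ contains $W'\supseteq X$, and hence contains $X\vee Y\supseteq Z$. By modularity,
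\[
ZZ'=ZZ'\cap(YY'\vee Z')=(ZZ'\cap YY')\vee Z'=Z'.
\]
Thus $Z\seq W\cap W'=X$, which contradicts $Z\cap X=O\neq Z$.
\end{proof}

\begin{corollary}
The conclusion of Theorem \ref{thm:FAT} holds in every modular free amalgamation theory.
\end{corollary}
\begin{proof}
We must deduce \eqref{eq:trace} from \eqref{eq:overlap}. By Lemma \ref{lem:dist} and the finite character of $\acl$, we have $U\cap E=\bigvee_m(b_m\cap E)$ for every closed $E$. So \eqref{eq:overlap} gives $U\cap d_n\seq b_n$ and $U\cap\acl(a)\seq b_n$. By distributivity again, $U\cap\acl(ab_n)=(U\cap\acl(a))\vee b_n=b_n$.
\end{proof}

Nonmodular free amalgamation theories exist \cite{Mut}, and we do not address that part of the question.

\section{Comparison with the literature}\label{sec:lit}

\subsection{The examples}

The circle is the classical source of forking without dividing. The first example of \cite{CK} uses an oriented circle and an unordered pair of points. We keep the pair ordered and forget the orientation instead, which moves the ambiguity into $\acl(\emptyset)$.

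The generic binary function, the pair $\{d_0,d_1\}$, and the equation $f(a,d_0)=d_1$ all come from \cite[Section 3.2]{CK}, as does the idea of orienting the pairs to suit the given sequence. D'Elb\'ee \cite{dElb} adapted that example to fields with a generic additive subgroup. Amalgamating by a default value of $f$ is a device also used in \cite{Mut}.

What we add is the pair $c=\{e_0,e_1\}$, which is definable from $b$ and whose algebraic closure tells $d_0$ from $d_1$. These two points replace the Fra\"iss\'e construction of $\TOG$, the analysis of types in a reduct, the theorem that free amalgamation implies $\NSOP_4$, and the use of Theorem \ref{thm:FAT} to obtain extension bases. Likewise, Claim \ref{claim:exist} replaces an argument that combines the equality $\trt{f}=\trt{d}$ in $T^\emptyset_f$, weak elimination of imaginaries, and the transfer result \cite[Proposition 3.4]{CK}.

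The theory $\TOG$ does have a further use that our examples do not cover. It is a free amalgamation theory with disintegrated algebraic closure, so it shows that $\acl(BC)$ cannot be replaced by $B$ in Theorem \ref{thm:FAT}.

\subsection{Free amalgamation}

Proving that forking equals dividing by means of a free extension goes back to \cite{Co13}. The step in which one amalgamates over the whole sequence, and then applies freedom and stationarity, is from the proof of \cite[Lemma 4.3]{CK}.

That proof reaches this step through three preparations. It reduces to a closed base, using the fact that $\trt{f}$ preserves algebraic closure \cite[Lemma 2.6, Propositions 2.7 and 2.12]{CK}. It enlarges the base to the constant part of the sequence, and proves that this part is closed. It then controls $\acl(a)$ by the theorem that dividing independence implies algebraic independence \cite[Remark 2.14]{CK}, which rests on P.~M.~Neumann's lemma or on the Erd\H{o}s--Rado theorem. The direct verification of \eqref{eq:overlap} replaces all three.

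\end{document}
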